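# Noise-Optimal Spin Shuttling through Valley Disorder Using Timed Holds

Claude

*Autonomous unpublished manuscript*

## Abstract

Valley disorder entangles the spin of a shuttled electron in Si/SiGe with its valley state, and electronic noise limits how well velocity modulation can undo this. Dietz Romero *et al.* reached a simulated fidelity of 99.99% by choosing one of four voltage ramps in each signal period. We study the same Hamiltonian under white position noise and prove three results. (i) Timed holds of the conveyor remove the spin error exactly in the absence of noise and relaxation, for any initial valley state. (ii) With noise of spectral density $S$, holds achieve an infidelity of order $\varepsilon_0=\kappa^2\sigma_\Delta^2SL/(\hbar^4v^3)$, at an arbitrarily small cost in average speed. Here $\kappa$ is the spin–valley coupling, $\sigma_\Delta$ the disorder strength and $L$ the distance. No trajectory with speed at most $v$ does better by more than a constant factor. (iii) Every sequence of period-wise ramps, however well optimized, has infidelity at least of order $\varepsilon_0/\eta$, where $\eta=\hbar v/(\sigma_\Delta a)\ll1$ and $a$ is the disorder correlation length. Holds therefore outperform this entire class of controls by a factor growing as $1/\eta$. The results are analytical. The constants are not optimized, and the full gain requires switching at the valley frequency.

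## I. Introduction

### A. Spin shuttling and valley disorder

Sparse spin-qubit architectures use conveyor-mode shuttling to connect sites several micrometers apart [1, 2]. Experiments have reached fidelities of about 99.5% over an accumulated distance of 10 μm [3].

Alloy disorder makes the intervalley coupling a random function of position. A long channel contains many near-degeneracies at which the moving electron changes its valley state [4]. The two valley states have different $g$ factors, so these transitions dephase the spin.

### B. Velocity control with cryogenic electronics

David *et al.* [5] showed numerically that shaping the velocity can disentangle spin and valley at the destination. Oda *et al.* [6] restored the valley ground state by optimizing the passage through one minimum of the valley splitting.

Dietz Romero *et al.* [7] brought velocity modulation to a cryogenic signal generator and included circuit noise. A genetic algorithm selects one of four resistor settings per period. Over five valley maps, they report a fidelity of $99.99\pm0.007\%$ for 10 μm at an average speed of 20 m/s.

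Later work introduced smooth velocity windows [8], speeds adapted to the valley phase [9], and gradient-based refinement of locally adiabatic schedules [10].

### C. The noise limit of velocity control

These studies report what a particular schedule or optimizer achieves. They leave open how small the error can be made at a given speed and noise level, and whether period-wise control can reach that limit.

In this work, we determine the limit up to a constant factor, construct a trajectory that attains it, and prove that period-wise control cannot. To our knowledge, matching upper and lower bounds have not previously been obtained for this problem.

## II. Methodology

The analysis has four stages.

First, we reduce the noise-averaged dynamics exactly to four real variables. Three of them form a vector that measures how differently the valley evolves for the two spin states. Noise harms the spin only while this vector is nonzero, so it must be kept small along the whole channel.

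Second, we use short holds to steer the valley state. Third, we use longer holds to return the vector to zero at frequent intervals. Fourth, we bound from below the coherence that any competing trajectory must lose.

Cancelling an error by closing a curve is familiar from dynamical decoupling and geometric pulse design [11, 12]. Our steering step uses the known spherical polygon inequalities [13], and we rederive the case we need. The use of dwell time to rotate the valley appears in Ref. [6]. All proofs are in the appendices.

## III. Physical Model

### A. Valley disorder

Write the intervalley coupling as a planar vector $\boldsymbol\Delta(x)=|\Delta|\,\mathbf n$, with $\mathbf n=(\cos\varphi,\sin\varphi,0)$. The valley frequency is $\omega=2|\Delta|/\hbar$. Primes denote derivatives in $x$.

Theorem 1 below holds for any smooth landscape without zeros. For Theorem 2 we use Gaussian alloy disorder: $\Delta$ is circular complex white noise convolved with a real, smooth, compactly supported dot profile. Such a landscape almost surely has no zeros on a line. We define

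$$
\sigma_\Delta^2=\mathbb E|\Delta|^2,\qquad a^2=\sigma_\Delta^2/\mathbb E|\Delta'|^2 .
$$

### B. Spin–valley Hamiltonian and noise

We use the Hamiltonian of Refs. [5, 7],

$$
H=\frac{E_Z}{2}\sigma_z+\boldsymbol\Delta\cdot\boldsymbol\tau-\kappa\,(\mathbf n\cdot\boldsymbol\tau)\,\sigma_z , \tag{1}
$$

evaluated at the dot position $x(t)$. Here $\boldsymbol\tau$ are the valley Pauli operators and $\kappa>0$. The electron stays in its orbital ground state.

Electronic noise displaces the dot by $\xi(t)$. We take $\xi$ to be Gaussian with $\langle\xi(t)\xi(t')\rangle=S\delta(t-t')$ and keep the linear coupling $\xi\,\boldsymbol\Delta'\cdot\boldsymbol\tau$. We omit its coupling through the last term of Eq. (1), which is smaller by at least a factor $\kappa/|\Delta|$. The averaged state obeys

$$
\frac{d\rho}{dt}=-\frac i\hbar[H,\rho]+\frac S{\hbar^2}\mathcal D[\boldsymbol\Delta'\cdot\boldsymbol\tau]\rho+\gamma\,\mathcal D[\tilde\tau_-]\rho . \tag{2}
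$$

Here $\mathcal D$ is the Lindblad dissipator and $\tilde\tau_-$ is the local valley lowering operator. We set the valley relaxation rate $\gamma$ to zero except in Eq. (9).

During a shuttle of duration $T$, the spin coherence in the Zeeman frame is multiplied by a complex number $\Lambda$. For an equatorial spin state, the infidelity with respect to the best fixed reference state is

$$
\varepsilon=\tfrac12(1-|\Lambda|). \tag{3}
$$

This is the center-state metric of Ref. [7].

### C. Reduction to four real variables

We plan the trajectory backward from the destination, in the time $s=T-t$. From here on, dots and words such as "first" and "next" refer to $s$.

Let $H_\pm=(|\Delta|\mp\kappa)\,\mathbf n\cdot\boldsymbol\tau$ be the valley Hamiltonians for the two spin states. For an initial valley state $\rho_v$, the adjoint of Eq. (2) gives $\Lambda=\mathrm{Tr}[W(T)\rho_v]$, where $W(0)=1$ and

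$$
\dot W=-\frac i\hbar(WH_+-H_-W)+\frac S{\hbar^2}\mathcal D[\boldsymbol\Delta'\cdot\boldsymbol\tau]W .
$$

Substituting $W=q_0+i\,\mathbf q\cdot\boldsymbol\tau$ and $\mu=2\kappa/\hbar$ yields the real system

$$
\dot q_0=-\mu\,\mathbf n\cdot\mathbf q,\qquad
\dot{\mathbf q}=\mu q_0\,\mathbf n+\omega\,\mathbf q\times\mathbf n-\Gamma\mathbf q . \tag{4}
$$

The symmetric matrix $\Gamma\ge0$ is defined by $\mathbf q\cdot\Gamma\mathbf q=(2S/\hbar^2)|\boldsymbol\Delta'\times\mathbf q|^2$, and acts as zero on $q_0$.

The four-vector $q=(q_0,\mathbf q)$ starts at $e_0=(1,\mathbf 0)$. If $\mathbf r$ is the Bloch vector of $\rho_v$, then $\Lambda=q_0+i\,\mathbf q\cdot\mathbf r$. Hence

$$
\tfrac14\bigl(1-|q(T)|^2\bigr)\le\varepsilon\le\tfrac12\bigl(1-q_0(T)\bigr). \tag{5}
$$

We write $p=(p_0,\mathbf p)$ for a unit solution with $S=0$. Let $z,u,w$ be the components of $\mathbf p$ along $\mathbf n$, $(-\sin\varphi,\cos\varphi,0)$ and $(0,0,1)$. Then

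$$
\dot p_0=-\mu z,\qquad \dot z=\mu p_0+\dot\varphi u,\qquad \dot u=-\dot\varphi z+\omega w,\qquad \dot w=-\omega u . \tag{6}
$$

Both $|\mathbf p|$ and the angle between $p$ and $e_0$ change at a rate of at most $\mu$.

The next lemma bounds the effect of noise in terms of noise-free solutions.

**Lemma 1.** *Let $I=\int\mathbf p\cdot\Gamma\mathbf p\,ds$ over the interval considered.*

*(a) If $p(0)=p(T)=e_0$, then $\varepsilon\le I/2$ for every $S$ and every $\rho_v$.*

*(b) Suppose that $\int\|\Gamma\|\,ds\le1$ on $[s_1,s_2]$ and that $q(s_1)=|q(s_1)|\,p(s_1)$. Then $|q(s_2)|^2\le(1-I/2)\,|q(s_1)|^2$.*

## IV. Signal Generation with Holds

### A. Period-wise waveforms

Let $\lambda$ be the spatial period of the conveyor, and fix $K\ge1$. We call a forward-moving trajectory with speed at most $v$ *period-wise* if:

- it crosses each interval of length $\lambda$ in a time of at most $K\lambda/v$;
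- the total variation of its velocity during each such crossing is at most $Kv$.

The generator of Ref. [7] advances the dot by $\lambda$ in every period, along one of finitely many piecewise smooth profiles scaled to the clock frequency. All its resistor sequences are therefore period-wise, with $K$ independent of speed and distance.

### B. Steering the valley with holds

A *hold* keeps the dot at rest. In an ideal resistor–capacitor generator, it amounts to opening the ramp switches and stalling the sequence. By Eq. (6), a hold of duration $t$ acts on $\zeta=p_0+iz$ and $\psi=u+iw$ as

$$
\zeta\mapsto e^{i\mu t}\zeta,\qquad \psi\mapsto e^{-i\omega t}\psi . \tag{7}
$$

We call a hold *short* if $t<2\pi/\omega$.

For any piece of trajectory, let $M\in SO(4)$ be its noise-free propagator in Eq. (4). Let $R$ be the same propagator with $\mu=0$. It fixes $e_0$ and rotates $\mathbf p$. The *flip angle* $\theta\in[0,\pi]$ of the piece is the angle between $R\,\mathbf n_{\rm in}$ and $\mathbf n_{\rm out}$. Its valley transition probability is $\sin^2(\theta/2)$.

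Divide a piece into segments and allow a short hold at each boundary. We call the piece *steerable* if these holds can give it every flip angle in $J=[\pi/3,2\pi/3]$.

**Lemma 2.** *A piece whose segments have flip angles $\theta_k$ is steerable if $\sum_k\min(\theta_k,\pi-\theta_k)\ge2\pi/3$. It remains steerable when arbitrary segments are attached at either end.*

## V. Construction of the Control

A *block* consists of two consecutive pieces of trajectory, called *stretches*. Each stretch is tuned to the flip angle $2\pi/3$ by short holds.

We add three longer holds: one before, one between and one after the stretches. Each moves $\mathbf p$ along the local valley axis. The stretches turn that axis by $120^\circ$ relative to $\mathbf p$, so the three displacements can be arranged as a triangle. Adjusting its sides cancels the displacement accumulated during the motion.

**Theorem 1.** *Divide the trajectory into blocks. In a given block, let both stretches last at most $t_*$, including their short holds. Let $M_1,M_2$ be their propagators and $\omega_1$ the valley frequency at their junction. Assume $4\pi/\omega_1\le t_*\le1/(20\mu)$, and put*

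$$
b_0=\mu^{-1}\max_i|M_ie_0-e_0|,\qquad b=\max\{\min(t_*,2b_0),\,4\pi/\omega_1\}.
$$

*Then three holds of total duration at most $30b$ make the noise-free valley propagators of the block identical for the two spin states. For every $S$ and every initial valley state,*

$$
\varepsilon\le\varepsilon_{\rm b}:=\sum_{\rm blocks}\Bigl(\frac{11\kappa t_*}{\hbar}\Bigr)^2\,\frac{4S}{\hbar^2}\int_{\rm block}|\Delta'|^2\,ds . \tag{8}
$$

*With valley relaxation and $\gamma T\le0.01$,*

$$
\varepsilon\le1.1\,\varepsilon_{\rm b}+3\gamma T\,(11\mu\max t_*)^2+(\gamma T)^2 . \tag{9}
$$

The cancellation holds to all orders in $\kappa$. Without noise and relaxation, the spin error is exactly zero for any number of blocks.

The three holds are found from two equations in two unknowns, separately in each block. No search over the whole channel and no sampling of noise realizations is needed.

## VI. Results

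### A. Optimal infidelity under electronic noise

Define

$$
\varepsilon_0=\frac{\kappa^2\sigma_\Delta^2SL}{\hbar^4v^3},\qquad
\eta=\frac{\hbar v}{\sigma_\Delta a},\qquad
\nu=\frac{S\sigma_\Delta^2}{\hbar^2av}. \tag{10}
$$

Small $\eta$ means that the motion is adiabatic at typical positions. The parameter $\nu$ measures the valley dephasing per correlation length.

Positive constants $c,C,\eta_0$ may depend on the shape of the dot profile. In part (a) below they also depend on $f$, and in part (c) on $K$ and $\lambda/a$. They depend on nothing else, and $c,C$ may change from line to line.

**Theorem 2.** *Fix $\eta\le1$ and $f>0$. With probability tending to one as $L/a\to\infty$, the landscape has the following properties.*

*(a) If $(\mu a/v)\ln(L/a)\le c$, there is a forward trajectory whose speed is always $0$ or $v$, whose duration is at most $(1+f)L/v$, and for which*

$$
\varepsilon\le C\varepsilon_0
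$$

*for every $S$ and every initial valley state.*

*(b) If $\mu a/v\le1/4$ and $\nu\le1/34$, then every trajectory across the channel with speed at most $v$ has*

$$
\varepsilon\ge c\min(\varepsilon_0,1).
$$

*The trajectory may depend on the landscape, reverse direction and take arbitrarily long.*

*(c) If $\eta\le\eta_0$ and $\max(\mu a/v,\nu)\le c\sqrt\eta$, then every period-wise trajectory has*

$$
\varepsilon\ge c\min(\varepsilon_0/\eta,1).
$$

Parts (a) and (b) identify the optimum. Parts (a) and (c) give the improvement over Ref. [7]. When both apply and $\varepsilon_0\le\eta$,

$$
\frac{\varepsilon(\text{best period-wise sequence})}{\varepsilon(\text{holds})}\ge c\,\frac{\sigma_\Delta a}{\hbar v}. \tag{11}
$$

The right-hand side contains neither $\kappa$ nor $S$. Within the stated range, the comparison therefore does not depend on the uncertain amplitude of cryogenic circuit noise.

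The gap has a simple origin. Under period-wise motion, the valley typically follows its local axis for a distance of order $a/\sqrt\eta$, and $\mathbf p$ drifts in one direction throughout. Holds turn $\mathbf p$ around within a distance of order $a$. The noise-induced error is quadratic in $|\mathbf p|$.

### B. Scales at 20 m/s

The landscapes of Ref. [5] have a mean valley splitting of 86 μeV and a dot width of 12 nm. In the Gaussian model this corresponds to $\sigma_\Delta\approx49$ μeV and $a\approx17$ nm. At $v=20$ m/s, $1/\eta\approx60$.

To illustrate the noise scale, consider four sinusoidal phases of amplitude $A$, each with the Johnson noise of a resistance $R_s$ at temperature $\Theta$. The phasor mapping of Ref. [7] gives $S=(\lambda/2\pi)^2k_B\Theta R_s/A^2$. Taking $\lambda=400$ nm, $A=100$ mV, $R_s=1$ kΩ and $\Theta=4$ K gives $S\approx2\times10^{-5}\ \mathrm{nm^2\,ns}$.

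With $\kappa=1$ neV [5] and $L=10$ μm, the two error scales are

$$
\varepsilon_0\approx3\times10^{-7},\qquad \varepsilon_0/\eta\approx2\times10^{-5}.
$$

These values omit the constants in Theorem 2 and are not predicted infidelities. Our constants are too loose to certify a gain at this particular operating point, and we claim no fidelity for the five maps of Ref. [7].

## VII. Discussion

### A. Comparison with prior theoretical work

The sequences of Ref. [7] are optimized for one initial valley state, yet leave a nearly random valley state behind. Our bounds hold for all initial valley states, so shuttles can be concatenated without a valley reset.

David *et al.* [5] report an infidelity of $2\times10^{-4}$ without electronic noise. Dong *et al.* [10] reach $9.8\times10^{-5}$ for a 40 ns transfer in a model that also includes orbital states. Both are numerical results without an optimality guarantee.

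The protocol of Oda *et al.* [6] leaves an estimated spin error proportional to $La/v^2$ even without noise. Theorem 1 removes this term. Lima and Burkard [9] describe a regime of complete valley transitions in which coherence is expected to be independent of distance. Theorem 2(b) shows that position noise restores an error linear in $L$ for every velocity profile.

Lateral detours [4, 14] and two-electron encodings [15] use additional resources and lie outside our lower bounds.

### B. System-level cost and limitations

Holds leave the charge drawn from the analog rails unchanged, but they add digital switching. The schedule in Theorem 2(a) contains sparse bursts on the time scale $\hbar/\sigma_\Delta\approx14$ ps, far beyond the 200 MHz clock of Ref. [7]. Part (c) shows that the optimum cannot be reached with a bounded number of switching events per period. The schedule also requires an accurate valley map or an equivalent calibration.

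We assume white position noise and instantaneous stops. Filtered noise, slow drift, orbital excitation and nuclear spins are not treated. As in Ref. [7], the valley does not return to its ground state, so subsequent idling can still dephase the spin.

Finally, microscopic theory makes the $g$-factor difference depend on the valley phase [16]. Our theorems concern Eq. (1), and part (c) in particular need not hold for that coupling.

## VIII. Conclusion

For single-electron shuttling through Gaussian valley disorder under weak white position noise, the least achievable spin infidelity is of order $\kappa^2\sigma_\Delta^2SL/(\hbar^4v^3)$. Timed holds attain it at nearly the full average speed, and they give zero error when noise and relaxation are absent. Period-wise ramp selection stays above this limit by a factor at least of order $\sigma_\Delta a/(\hbar v)$. How much of this factor a cryogenic circuit can recover remains an open design question.

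## Appendix A: Noise bounds

**Proof of Lemma 1(a).** The noise-free generator is antisymmetric. Therefore $d(p\cdot q)/ds=-p\cdot\Gamma q$ and $d|q|^2/ds=-2q\cdot\Gamma q$.

Put $X=1-p\cdot q$. Since $|q|\ge|p\cdot q|$, we have $1-|q|^2\le2X$. The Cauchy–Schwarz inequality gives

$$
X=\int p\cdot\Gamma q\,ds\le\sqrt{I\,(1-|q|^2)/2}\le\sqrt{IX}.
$$

Thus $X\le I$ at all times. At $s=T$ we have $X=1-q_0$, and Eq. (5) gives the claim. ∎

**Proof of Lemma 1(b).** Normalize $|q(s_1)|=1$ and let $Q=\int q\cdot\Gamma q\,ds$. Variation of constants gives

$$
|q-p|\le\int|\Gamma q|\,ds\le\Bigl(Q\int\|\Gamma\|\,ds\Bigr)^{1/2}\le\sqrt Q .
$$

The triangle inequality for the seminorm defining $I$ then yields $\sqrt I\le2\sqrt Q$. Hence $|q(s_2)|^2=1-2Q\le1-I/2$. ∎

## Appendix B: Steering

**Proof of Lemma 2.** A short hold realizes any rotation about $\mathbf n$. If it joins pieces with flip angles $\theta_1$ and $\theta_2$, the total flip angle satisfies

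$$
\cos\theta=\cos\theta_1\cos\theta_2+\sin\theta_1\sin\theta_2\cos\phi ,
$$

with $\phi$ arbitrary. If $\theta_1$ can take any value in an interval $\mathcal A$, then $\theta$ ranges over

$$
\bigl[\operatorname{dist}(\theta_2,\mathcal A),\ \pi-\operatorname{dist}(\pi-\theta_2,\mathcal A)\bigr]. \tag{12}
$$

If $\mathcal A\supseteq J$, both distances are at most $\pi/3$. The rule is symmetric in the two pieces, which proves the second claim.

For the first claim, reverse the sign of the reference axis at suitable boundaries so that every $\theta_k\le\pi/2$. This either preserves the total angle or replaces it by its supplement, and $J$ is invariant under both.

Let $\Sigma_k$ and $m_k$ be the sum and maximum of the first $k$ angles. Up to and including the first index with $\Sigma_k\ge2\pi/3$, induction with Eq. (12) gives the reachable interval

$$
\bigl[\max(0,2m_k-\Sigma_k),\ \min(\pi,\Sigma_k)\bigr].
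$$

At that index the interval contains $J$, because $m_k\le\pi/2$. The second claim handles the remaining segments. ∎

## Appendix C: Exact closure of a block

We prove Theorem 1 using the Poincaré–Miranda theorem [17]. It states that two continuous functions on a rectangle have a common zero if the first is nonpositive on one side and nonnegative on the opposite side, and the second behaves likewise on the other two sides.

**Matching conditions.** Put $\beta=\mu b\le1/20$. Let the outer holds last $\alpha_1/\mu$ and $\alpha_2/\mu$, where

$$
\alpha_{1,2}=\alpha\pm\delta,\qquad 2.5\beta\le\alpha\le8.4\beta,\qquad|\delta|\le1.3\beta .
$$

Thus $1.2\beta\le\alpha_i\le9.7\beta\le0.485$. For the block to map $e_0$ to itself, the middle hold must connect

$$
p^{(1)}=M_1(\cos\alpha_1,\ \sin\alpha_1\,\mathbf n_{\rm in})
\quad\text{to}\quad
p^{(2)}=M_2^{-1}(\cos\alpha_2,\ -\sin\alpha_2\,\mathbf n_{\rm out}).
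$$

Let $(\zeta_i,\psi_i)$ be the coordinates of $p^{(i)}$.

Variation of constants gives $\|M_i-R_i\|\le\mu t_*$. Replacing $M_i$ by $R_i$ therefore changes $p^{(i)}$ by at most $\beta$. This is immediate if $b=t_*$. Otherwise $b\ge2b_0$, and the change is at most $\mu b_0+\alpha_i\mu t_*\le\beta$.

Since both flip angles equal $2\pi/3$, the replaced points satisfy

$$
\zeta^0_{1,2}=\cos\alpha_{1,2}\mp\tfrac i2\sin\alpha_{1,2},\qquad
|\psi_i^0|=\tfrac{\sqrt3}2\sin\alpha_i .
$$

The phases of $\psi_i^0$ do not depend on $\alpha_i$. Because $|\psi^0_i|>\beta$, each $\arg\psi_i$ has a continuous branch within $\pi/2$ of a constant.

Define the duration $t_m$ of the middle hold by $\mu t_m=\arg\zeta_2-\arg\zeta_1$. Since $|\zeta_i^0|\ge0.914$, each argument differs from its replaced value by at most $1.1\beta$. The derivative of $\arctan(\frac12\tan y)$ lies in $[0.5,0.6]$ for $0\le y\le0.485$. Hence

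$$
0<\alpha-2.2\beta\le\mu t_m\le1.2\alpha+2.2\beta . \tag{13}
$$

By Eq. (7) and $|\zeta_i|^2+|\psi_i|^2=1$, it remains to solve

$$
F_1:=|\psi_1|-|\psi_2|=0,\qquad
F_2:=\omega_1t_m+\arg\psi_2-\arg\psi_1\in2\pi\mathbb Z .
$$

**Existence of a solution.** On the sides $\delta=\pm1.3\beta$,

$$
\pm F_1\ge\sqrt3\cos(0.42)\sin(1.3\beta)-2\beta>0 .
$$

For a fixed constant $\phi_0$, Eq. (13) gives

$$
F_2\le5.2\,\omega_1b+\phi_0+\pi\quad\text{at }\alpha=2.5\beta,
$$

$$
F_2\ge6.2\,\omega_1b+\phi_0-\pi\quad\text{at }\alpha=8.4\beta.
$$

These bounds are at least $2\pi$ apart, since $\omega_1b\ge4\pi$. Some multiple $2\pi j$ therefore lies between them. The Poincaré–Miranda theorem gives a common zero of $F_1$ and $F_2-2\pi j$.

The resulting block maps $e_0$ to itself. Without noise, $W=U_-^\dagger U_+$, where $U_\pm$ are the valley propagators for the two spin states. Hence $U_+=U_-$.

**Duration and error.** By Eq. (13), the three holds last at most $(16.8+12.3)b<30b$.

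Outside the middle hold, the angle between $p$ and $e_0$ is at most $9.7\beta+\mu t_*\le11\mu t_*$. During that hold, $|\zeta|$ is constant and $\arg\zeta$ moves monotonically within $(-\pi/2,\pi/2)$. The angle is therefore largest at one of its ends. Thus $|\mathbf p|\le11\mu t_*$ throughout the block, and Lemma 1(a) gives Eq. (8).

**Valley relaxation.** The last term of Eq. (2) damps $z$ at rate $\gamma$ and $u,w$ at rate $\gamma/2$. It also adds $-i\gamma\,\mathbf n\cdot\mathbf q$ to $\dot q_0$.

First include only the damping, as part of $\Gamma$. Let $\bar q$ be the resulting real solution and $\Phi$ its propagator, which is a contraction. Put $P=\max|p-e_0|\le11\mu\max t_*$. Then $I\le2\varepsilon_{\rm b}+\gamma TP^2$.

Appendix A gives $|\bar q-p|^2\le2I$, so $|\bar q-e_0|\le\varrho:=P+\sqrt{2I}$. Contractivity then gives $|\Phi(T,s)e_0-e_0|\le2\varrho$.

Now expand in the remaining term. The first-order correction to $q(T)$ is

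$$
-i\gamma\int\Phi(T,s)e_0\,(\mathbf n\cdot\bar{\mathbf q})\,ds .
$$

It is purely imaginary, so only its vector part contributes to $\operatorname{Re}\Lambda$. That contribution is at most $2\gamma T\varrho^2$ in size. The higher orders have total norm at most $e^{\gamma T}-1-\gamma T$. Therefore

$$
\varepsilon\le I/2+\gamma T\varrho^2+(\gamma T)^2 .
$$

Using $\varrho^2\le2P^2+4I$ gives Eq. (9). ∎

## Appendix D: Proof of Theorem 2(a)

**Good cells.** Call an interval of length $6a$ a *good cell* if, throughout it,

$$
\frac{\sigma_\Delta}2\le|\Delta|\le2\sigma_\Delta,\qquad
\frac1{2a}\le|\varphi'|\le\frac2a,\qquad
\bigl||\Delta|'\bigr|\le\frac{\sigma_\Delta}a . \tag{14}
$$

The Fourier transform of the dot profile is analytic, so it is nonzero at some wave number $k$ within 10% of $1/a$. On the cell, $\sigma_\Delta e^{ikx}$ is then the convolution of the profile with a square-integrable function. By the support theorem for Gaussian measures [18], every $C^1$ neighborhood of such a function has positive probability.

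A given cell is therefore good with positive probability. The landscape has a finite range of dependence, so disjoint good cells occur with positive density.

Cross a good cell at speed $v$, in at most $25/\eta$ segments of duration at most $\hbar/(4\sigma_\Delta)$. In each segment, $\int\omega\,ds\le1$ and the valley phase changes by an amount $\phi_k\le\eta/2\le1/2$.

Start a segment with $z=1$ and set $\mu=0$. Then $\theta_k\le\phi_k$, $z\ge\cos\frac12$ throughout, and $\dot\psi=-i\omega\psi-\dot\varphi z$. The phases in the integrated form of this equation lie in an arc of length one, so

$$
\theta_k\ge|\psi|\ge\cos^2(\tfrac12)\,\phi_k\ge0.77\,\phi_k .
$$

Since $\sum\phi_k\ge3$, Lemma 2 shows that the cell is steerable. Its short holds last at most $Ca/v$ in total.

**Dividing the channel.** Tile the line with intervals of length $\ell_0$, a large multiple of $a$. Call a tile *usable* if it contains a good cell that is farther from its ends than the range of dependence. For large $\ell_0/a$, tiles are usable independently, each with probability at least $1/2$.

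Choose the first such cell in every usable tile inside the channel. Cut the channel at the far end of each chosen cell except the last. We call the resulting pieces *links*. Each link contains one chosen cell and is steerable by Lemma 2.

There are at most $L/\ell_0$ links. Their lengths $\ell_j$ are bounded by $\ell_0$ times independent variables with geometric tails. With probability tending to one,

$$
\sum_j\ell_j^2\le CL\ell_0,\qquad\max_j\ell_j\le C\ell_0\ln(L/a), \tag{15}
$$

with $C$ independent of $\ell_0$. Link $j$, including its short holds, lasts at most $d_j=\ell_j/v+Ca/v$.

Group the links into an even number of stretches of $m\ge3$ links each. The last stretch may have up to $3m$ links.

**Keeping the long holds brief.** In a stretch, tune every link but the last to the flip angle $\pi/2$. At each junction between these links, choose independently and with equal probability either no hold or a hold of half a valley period. The associated rotation $Z_j$ has mean $\Pi_j$, the projector onto the local axis $\mathbf n$. The flip angle $\pi/2$ implies $\Pi_{j+1}R_{j+1}\Pi_j=0$.

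Consider

$$
\mathbf y=\int R(s_{\rm end},s)\,\mathbf n(s)\,ds
$$

over the stretch. Link $j$, together with the following junction, contributes a vector $\mathbf y_j$ of length at most $d_j$.

Take two links tuned to $\pi/2$ with indices $j\ge i+3$. The product $\mathbf y_i\cdot\mathbf y_j$ is linear in $Z_{i+2}R_{i+2}Z_{i+1}$ and does not otherwise depend on those two choices. Its mean is therefore zero. The sum over these links consequently has mean square at most $5\sum d_j^2$, and we fix a choice of holds that meets this bound.

Finally, use the last link to give the stretch the flip angle $2\pi/3$. This only rotates the earlier contributions and adds one more, so $|\mathbf y|\le4(\sum d_j^2)^{1/2}$.

For a solution starting at $e_0$, we have $\mathbf p=\mu\int R\,\mathbf n\,p_0\,ds$ and $1-p_0\le(\mu t_*)^2/2$. Hence

$$
b_0\le4\Bigl(\sum_{\rm block}d_j^2\Bigr)^{1/2}+\mu t_*^2 .
$$

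The hypotheses of Theorem 1 hold. Each junction lies in a good cell, so $4\pi/\omega_1\le4\pi a/v\le t_*$. Equation (15) and the assumption in part (a) make $\mu\max t_*$ as small as required.

There are at most $L/(2m\ell_0)$ blocks. By the Cauchy–Schwarz inequality and Eq. (15), all holds together last at most

$$
C\,\frac Lv\Bigl(\frac a{\ell_0}+\frac1{\sqrt m}+\mu\max t_*\Bigr),
$$

with $C$ independent of $\ell_0$ and $m$. This is below $fL/v$ once $\ell_0/a$ and $m$ are large and the constant $c$ in part (a) is small.

**Summing the errors.** A block of length $\ell_B$ has $t_*\le C\ell_B/v$ and lasts at most $32t_*$. Equation (8) gives

$$
\varepsilon\le C\,\frac{\kappa^2S}{\hbar^4v^3}\sum_B\ell_B^3\sup_B|\Delta'|^2 .
$$

Let $D(x)$ be the least distance within which there are $4m+1$ whole usable tiles on each side of $x$. The block containing $x$ lies within this distance of $x$. The sum is therefore at most

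$$
\int_0^L4D(x)^2\sup_{|y-x|\le D(x)}|\Delta'(y)|^2\,dx .
$$

The integrand is stationary under shifts by $\ell_0$. Its mean is at most $C\sigma_\Delta^2$, because $D/a$ has exponential tails and Gaussian suprema have all moments. By the ergodic theorem, the integral is at most $C\sigma_\Delta^2L$ with probability tending to one. ∎

## Appendix E: Proof of Theorem 2(b) and (c)

### 1. Loss in one good cell

**Lemma 3.** *Let $\eta\le1$, $t_0=a/v$ and $\mu t_0\le1/4$. Suppose that the dot stays in a good cell during $[s_0,s_0+t_0]$, with speed at most $v$. Then every unit solution of Eq. (6) satisfies*

$$
\int_{s_0}^{s_0+t_0}|\boldsymbol\Delta'\times\mathbf p|^2ds\ge c\,\frac{\sigma_\Delta^2}{a^2}\,t_0\max\{|\mathbf p(s_0)|,\mu t_0\}^2 .
$$

*Proof.* Put $r=|\Delta|'/(|\Delta|\varphi')$, so that $|r|\le4$. By Eq. (14),

$$
|\boldsymbol\Delta'\times\mathbf p|^2\ge\Bigl(\frac{\sigma_\Delta}{4a}\Bigr)^2\bigl[w^2+(z-ru)^2\bigr].
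$$

Let $\chi=\sin[\pi(s-s_0)/t_0]$, and let $\|\cdot\|$ denote the $L^2$ norm on the interval. Using $u=-\dot w/\omega$ and integrating by parts gives

$$
\|\chi u\|^2=\int\Bigl[\chi^2w^2+wu\,\frac d{ds}\frac{\chi^2}{\omega}-\chi^2\frac{\dot\varphi}\omega\,wz\Bigr]ds
\le\|w\|^2+C\|w\|\bigl(\|\chi u\|+\|\chi z\|\bigr).
$$

Here we used that $1/(\omega t_0)$, $|\dot\omega|/\omega^2$ and $|\dot\varphi|/\omega$ are all at most $2\eta$. Since $\|\chi z\|\le\|z-ru\|+4\|\chi u\|$, it follows that

$$
\|\chi\mathbf p\|\le C\bigl(\|w\|+\|z-ru\|\bigr)\le C\frac a{\sigma_\Delta}\|\boldsymbol\Delta'\times\mathbf p\| . \tag{16}
$$

If $|\mathbf p(s_0)|\ge2\mu t_0$, then $|\mathbf p|\ge|\mathbf p(s_0)|/2$ throughout, and Eq. (16) proves the claim.

Otherwise $|\mathbf p|\le3/4$ throughout, so $p_0$ has constant sign and $|p_0|>1/2$. The equation for $\dot z$ gives

$$
\frac{\mu t_0}4\le\Bigl|\mu\int\chi^2p_0\,ds\Bigr|
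=\Bigl|\int(2\chi\dot\chi z+\chi^2\dot\varphi u)\,ds\Bigr|
\le Ct_0^{-1/2}\|\chi\mathbf p\| .
$$

Equation (16) again proves the claim. ∎

### 2. All trajectories

With probability tending to one, the channel contains at least $cL/a$ disjoint good cells. Any trajectory remains inside each of them for a time $t_0$ after first reaching its center. These time intervals are disjoint.

On each interval, $\int\|\Gamma\|\,ds\le34\nu\le1$. Lemmas 1(b) and 3 show that $|q|^2$ is multiplied there by at most $1-c\varepsilon_0a/L$. It never increases elsewhere. Hence $|q(T)|^2\le e^{-c\varepsilon_0}$, and Eq. (5) proves part (b). ∎

### 3. Period-wise trajectories

Divide the channel into sections of length $\ell$, where $\ell$ is the multiple of $\lambda$ nearest to $c_1a/\sqrt\eta$. The small constant $c_1$ is chosen below. For each section define

$$
h=\frac{\varphi'}\omega,\qquad G=(K+3)\,v\int\Bigl(\frac{|h|}\lambda+|h'|\Bigr)dx .
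$$

Call a section *calm* if all of the following hold:

1. $G\le1/(20K)$.
2. Each of its two outer thirds contains at least $c\ell/a$ disjoint good cells.
3. The sum of $\sup|\Delta'|^2$ over its periods is at most $C(\ell/\lambda)\sigma_\Delta^2/a^2$.

**Calm sections are common.** Rice's formula [19] gives the mean number of crossings of a level $\delta$ by $|\Delta|$ per unit length. It equals the density of $|\Delta|$ at $\delta$ times the conditional mean of $\bigl||\Delta|'\bigr|$, and is at most $2\delta/(\sigma_\Delta a)$.

Set $\delta=c_2\sigma_\Delta a/\ell$. For small $c_2$, the section has $\min|\Delta|\ge\delta$ with probability at least $7/8$.

Differentiation gives

$$
|h|\le\frac{\hbar|\Delta'|}{2|\Delta|^2},\qquad
|h'|\le\frac{\hbar|\Delta''|}{2|\Delta|^2}+\frac{3\hbar|\Delta'|^2}{2|\Delta|^3}.
$$

At a fixed point, $\Delta'$ and $\Delta''+\Delta/a^2$ are Gaussian and independent of $\Delta$. Integrating against the Rayleigh density of $|\Delta|$ yields

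$$
\mathbb E\bigl[G\,\mathbf 1_{\min|\Delta|\ge\delta}\bigr]\le C\frac{\hbar v\ell}{a^2\delta}\le C\frac{c_1^2}{c_2}.
$$

For small $c_1$, Markov's inequality shows that condition 1 fails with probability at most $1/4$. Condition 2 fails with probability at most $1/8$ once $\eta$ is small, by the law of large numbers. Condition 3 fails with probability at most $1/8$ for large $C$, again by Markov's inequality.

Each section is therefore calm with probability at least $1/2$. By finite-range dependence, at least $L/(4\ell)$ sections are calm with probability tending to one.

**The vector $\mathbf p$ cannot stay small in a calm section.** Consider any period-wise trajectory, and put $g=\dot\varphi/\omega=\dot x\,h$. On each period, $\sup|h|\le\int(|h|/\lambda+|h'|)\,dx$. The bound on the velocity variation then gives $2\sup|g|+\mathrm{TV}(g)\le G$, where TV denotes total variation.

Since $\dot\varphi u=-g\dot w$, integration by parts gives, for any two times in the section,

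$$
\Bigl|z(s_2)-z(s_1)-\mu\int_{s_1}^{s_2}p_0\,ds\Bigr|\le G\sup|\mathbf p| . \tag{17}
$$

Put $Y=\mu\ell/v$. The hypotheses of part (c) ensure $KY\le1/4$. Suppose that $|\mathbf p|\le Y/20$ at some time $s_1$ in the first third and at some time $s_2$ in the last third.

The section is crossed in a time of at most $K\ell/v$, so $|\mathbf p|\le2KY\le1/2$ throughout. Thus $p_0$ has constant sign and $|p_0|\ge\sqrt3/2$. Since $s_2-s_1\ge\ell/(3v)$, the left side of Eq. (17) is at least $0.28Y-0.1Y$. The right side is at most $0.1Y$, a contradiction.

Hence $|\mathbf p|>Y/20$ throughout at least one outer third, for every unit solution.

**Accumulated loss.** Apply Lemma 3 to the good cells of that third. Over the section,

$$
I\ge c\,\frac S{\hbar^2}\,\frac{\sigma_\Delta^2}{a^2}\,\frac\ell v\,Y^2\ge c\,\frac\ell L\,\frac{\varepsilon_0}\eta .
$$

Condition 3 gives $\int\|\Gamma\|\,ds\le C\nu\ell/a\le1$, so Lemma 1(b) applies. Multiplying over the calm sections yields $|q(T)|^2\le e^{-c\varepsilon_0/\eta}$. Equation (5) proves part (c). ∎

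## References

1. V. Langrock *et al.*, PRX Quantum **4**, 020305 (2023).
2. M. Künne *et al.*, Nat. Commun. **15**, 4977 (2024).
3. M. De Smet *et al.*, Nat. Nanotechnol. **20**, 866 (2025).
4. M. P. Losert *et al.*, PRX Quantum **5**, 040322 (2024).
5. A. David *et al.*, *Long distance spin shuttling enabled by few-parameter velocity optimization*, arXiv:2409.07600.
6. Y. Oda, M. P. Losert, and J. P. Kestner, Phys. Rev. Lett. **136**, 020802 (2026).
7. P. Dietz Romero *et al.*, *Valley-aware optimal control of spin shuttling using cryogenic integrated electronics*, arXiv:2604.20482.
8. R. Nagai, T. Takemoto, and H. Mizuno, *Smooth velocity shuttling for suppressing valley excitations in disordered Si/SiGe quantum dots*, arXiv:2606.01541.
9. J. R. F. Lima and G. Burkard, *Valley transitions during spin shuttling in Si/SiGe heterostructures*, arXiv:2610.08984.
10. X.-Y. Dong, J.-W. Luo, and W.-L. Ma, *Optimal control of spin qubit shuttling in silicon devices*, arXiv:2612.06832.
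11. L. Viola, E. Knill, and S. Lloyd, Phys. Rev. Lett. **82**, 2417 (1999).
12. J. Zeng, X.-H. Deng, A. Russo, and E. Barnes, New J. Phys. **20**, 033011 (2018).
13. L. C. Jeffrey and A.-L. Mare, *Products of conjugacy classes in SU(2)*, arXiv:math/0211424.
14. R. Németh *et al.*, *Omnidirectional shuttling to avoid valley excitations in Si/SiGe quantum wells*, arXiv:2412.09574.
15. M. P. R. Losert, S. N. Coppersmith, and M. Friesen, *Using a spin-triplet encoding to enhance shuttling fidelities in Si/SiGe quantum wells*, arXiv:2605.12687.
16. B. D. Woods, M. P. Losert, R. Joynt, and M. Friesen, *g-factor theory of Si/SiGe quantum dots: spin-valley and giant renormalization effects*, arXiv:2412.19795.
17. W. Kulpa, Amer. Math. Monthly **104**, 545 (1997).
18. V. I. Bogachev, *Gaussian Measures* (American Mathematical Society, 1998).
19. J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009).
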